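# Global and quantitative compactness for self-shrinking surfaces

Claude

*Autonomous unpublished manuscript*

**Abstract.** T.-K. Lee proved that the non-flat self-shrinking surfaces in $\mathbb R^N$ with entropy at most $\delta<2$ form a compact set in $C^\infty_{\rm loc}$. We strengthen this in three ways. First, the bound on Gaussian areas is needed only at small scales, so the entropy may exceed $2$. Second, no genus is lost at infinity and only finitely many diffeomorphism types occur, although no topological assumption is made. Third, the total curvature in a ball is bounded by a polynomial in $(2-\delta)^{-1}$. As a by-product, a closed minimal surface of genus $g$ in any unit sphere has area at least $8\pi-Cg^{-\alpha}$, with absolute constants $C,\alpha>0$.

## 1. Introduction

A *shrinker* is a nonempty, smooth, properly embedded surface $\Sigma\subset\mathbb R^N$ without boundary that satisfies $H=-x^\perp/2$. For complete shrinkers of finite entropy, properness is automatic [CZ]. Put
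$$F_{y,t}(\Sigma)=\frac1{4\pi t}\int_\Sigma e^{-|x-y|^2/4t},\qquad \lambda(\Sigma)=\sup_{y,t}F_{y,t}(\Sigma).$$
If $\Sigma$ has finite topology, $\widehat\Sigma$ denotes the closed surface obtained by adding one point at each end.

### Previous results

Lee [L] proved that for $\delta<2$ the non-flat shrinkers in $\mathbb R^N$ with $\lambda\le\delta$ are compact in $C^\infty_{\rm loc}$, and asked whether the bound can be relaxed. His theorem gives no control of the topology at infinity and no rate as $\delta\to2$.

Ketover [K] later constructed, for every $g\geq1$, a shrinker in $\mathbb R^3$ of genus $g$ with $\lambda<2$. These converge to a double plane as $g\to\infty$. So the constant $2$ cannot simply be raised.

In $\mathbb R^3$ more is known *if the genus is assumed bounded*. Colding and Minicozzi [CM2] proved local compactness under genus and area bounds. Sun and Wang [SW] showed that, for fixed genus and bounded entropy, the genus is preserved in the limit and the number of ends is bounded. They deduced that entropy minimizers of fixed genus exist in $\mathbb R^3$.

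Classification results cover much smaller entropies. See Bernstein and Wang [BW] for $\lambda$ up to slightly above $\lambda(S^1)$ in $\mathbb R^3$, and S. Wang [Wa] for two-spheres with $\lambda$ up to slightly above $\lambda(S^2)$ in $\mathbb R^N$.

### New results

For $N\ge3$ and $0<\varepsilon\le\frac12$, let $\mathcal S(N,\varepsilon)$ be the set of shrinkers in $\mathbb R^N$ with
$$F_{y,t}(\Sigma)\le2-\varepsilon\qquad\text{for all }y\in\mathbb R^N\text{ and }0<t\le\varepsilon^2 .$$
This class contains all shrinkers with $\lambda\le2-\varepsilon$. Every closed embedded shrinker, whatever its entropy, also lies in one of these classes.

**Theorem 1 (global compactness).** Fix $N$ and $\varepsilon$.

(a) There is $R_0=R_0(N,\varepsilon)$ such that, on every $\Sigma\in\mathcal S(N,\varepsilon)$, each critical point of $|x|^2$ with $|x|\ge R_0$ is a nondegenerate local maximum. In particular $\Sigma$ has finite topology.

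(b) Every sequence $\Sigma_i\in\mathcal S(N,\varepsilon)$ has a subsequence converging in $C^\infty_{\rm loc}$, with multiplicity one, to some $\Sigma\in\mathcal S(N,\varepsilon)$. Along it, $\lambda(\Sigma_i)\to\lambda(\Sigma)$, and $\widehat\Sigma_i$ is diffeomorphic to $\widehat\Sigma$ for large $i$. If $\Sigma$ is a plane, so is $\Sigma_i$ for large $i$.

(c) $\mathcal S(N,\varepsilon)$ contains only finitely many diffeomorphism types.

**Theorem 2 (quantitative compactness).** There are $C$ and $P$, depending only on $N$, such that every $\Sigma\in\mathcal S(N,\varepsilon)$ satisfies
$$\int_{\Sigma\cap B_R}|A|^2\le C\varepsilon^{-P}R^4\quad(R\ge1),\qquad |A|(x)\le(1+|x|)\exp(C\varepsilon^{-P}).$$
The first estimate is false for every exponent $P<1$.

Theorem 1(b) contains Lee's theorem. Under his hypothesis we obtain the following.

**Corollary 3.**

(a) For each $\delta<2$, the shrinkers with $\lambda\le\delta$, in all codimensions together, have finitely many diffeomorphism types. Thus their genus and number of ends are bounded in terms of $\delta$ alone. This is false for $\delta=2$.

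(b) If $\lambda(\Sigma)<2$, then $\int_\Sigma|A|^2e^{-|x|^2/4}\le C(2-\lambda(\Sigma))^{-P}$, with absolute constants.

(c) For $g\ge1$, the infimum $\Lambda_g$ of the entropy over orientable genus $g$ shrinkers of all codimensions is attained. Moreover $\Lambda_g\to2$ as $g\to\infty$.

**Corollary 4.** There are absolute constants $C,P$ such that every closed minimal surface $M$ in a unit sphere with area $|M|<8\pi$ satisfies
$$2-\chi(M)\le C\,(8\pi-|M|)^{-P}.$$

For orientable surfaces, a bound without a rate follows from Kuwert, Li and Schätzle [KLS]. Decay of the density deficit for complete minimal surfaces in $\mathbb R^3$ of density two at infinity is studied in the recent work of Bi [Bi].

We do not determine the best $P$. The radius $R_0$ is not quantitative, and we do not claim that the number of ends is preserved in Theorem 1(b).

The main new ingredient is the following local theorem. Write $a(q,r)=|M\cap B_r(q)|/\pi r^2$.

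**Theorem 5.** There are $C,P$, depending only on $N$, with the following property. Let $0<\delta\le\frac12$. Let $M$ be a smooth surface without boundary, properly embedded in $B_2\subset\mathbb R^N$, with $0\in M$ and $|H|\le1$. Assume that $a(q,r)\le2-\delta$ for all $q\in M\cap B_1$ and $r\le1$. Then:

(i) $\int_{M\cap B_1}|A|^2\le C\delta^{-P}$;

(ii) $a(0,s)\le15/8$ for all $s\le\exp(-C\delta^{-P})$.

To prove it, we show that a surface which is almost conical about two points has almost half-integer density, with an error *linear* in the density drops. This is a quantitative form of cone splitting (compare [CN]). It allows an induction in which the deficit $2-a$ is multiplied by a fixed factor at each step.

Unless stated otherwise, $C$ and $c$ are positive constants depending only on $N$.

## 2. Tools

We use Allard's compactness and regularity theorems [Si], Huisken's monotonicity formula, compactness of integral Brakke flows [I], and the following facts.

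**Monotonicity** [Si]. For $s<r$,
$$a(q,r)-a(q,s)=\frac1\pi\int_{M\cap B_r(q)\setminus B_s(q)}\frac{|(x-q)^\perp|^2}{|x-q|^4}+\frac1\pi\int_s^r\tau^{-3}\int_{M\cap B_\tau(q)}\langle x-q,H\rangle\,d\tau. \tag{1}$$

**Cycles mod 2** [W2]. Call an integral varifold *cyclic* if its associated flat chain mod 2 has no boundary. A limit of cyclic integral varifolds with locally uniformly bounded first variation is cyclic.

**Entropy.** A shrinker with polynomial area growth has $\lambda=F_{0,1}$. This is [CM1, Lemma 7.10], and it follows in any codimension from Huisken's formula. A shrinker lies in a linear subspace of dimension at most $C\lambda$, with $C$ absolute [CM3].

**The bowl.** Consider an ancient mean curvature flow of surfaces in $\mathbb R^N$ with finite entropy. If one tangent flow at $-\infty$ is a multiplicity-one cylinder $S^1\times\mathbb R$, the flow lies in a 3-plane [CM3]. If it is also a translator, it is the rotationally symmetric, strictly convex bowl soliton [H].

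The next lemma is standard. The exclusion of triple junctions is as in [L].

**Lemma 6.** For each $\delta>0$ there is $c=c(N,\delta)\in(0,\frac1{100}]$ with the following property. Let $V$ be a cyclic integral 2-varifold in $B_1$ with $0\in\operatorname{spt}V$, $|H|\le1$, and $a(0,r)\le2-\delta$ for $r\le1$. Then in $B_{2c}$, $V$ is a multiplicity-one graph with $C^{1,1/2}$ norm at most $C(N,\delta)$, on which the tangent projection oscillates by at most $\frac1{100}$. Moreover $\int_{B_c}|A|^2\le C(N,\delta)$.

*Proof.* By Allard's theorem and interior $W^{2,2}$ estimates, it suffices to prove the following. For each small $\eta>0$ there is $k$, independent of $V$, such that $a(0,r)\le1+\eta$ for some $r\in[1/k,\eta]$.

Suppose that $V_k$ is a counterexample for each $k$. By (1), $a(0,r)+3r$ is nondecreasing, and it is bounded. So there are $r_k\to0$ and $L_k\to\infty$ with $[r_k/L_k,L_kr_k]\subset[1/k,\eta]$, such that its oscillation on this interval tends to $0$. A subsequence of $r_k^{-1}V_k$ converges to a cyclic stationary integral cone with density in $[1+\eta,2-\delta]$.

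The link of this cone is a geodesic net [AA], and all its densities are less than $2$. Hence its edges have multiplicity one and at most three meet at a point. Triple junctions are impossible because the cone is cyclic. So the link is a disjoint union of great circles, and the density is an integer. This is a contradiction. ∎

We write $c_0=c(N,\frac18)$.

## 3. Linear quantization of density

Fix $\phi\in C_c^\infty((\frac12,2))$ with $\int_{\mathbb R^2}\phi(|\xi|)\,d\xi=1$.

**Lemma 7.** Let $M$ be a smooth surface without boundary, properly embedded in $\{\frac12<|x|<2\}$, and let $e$ be a unit vector. Put
$$m=\int_M\phi(|x|),\qquad \mathcal E=\int_M\big(|x^\perp|^2+|e^\perp|^2+|H|^2\big).$$
Then $\operatorname{dist}(2m,\mathbb Z)\le C\mathcal E$.

*Proof.* Write $z=\langle x,e\rangle$, $y=x-ze$, $s=|y|$, and $\Pi(x)=(z,s)\in\mathbb R^2$. Let $Q=|e^\perp|^2+|y^\perp|^2+|H|^2$, so that $\int_MQ\le C\mathcal E$. We have
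$$|e^T|^2=1-|e^\perp|^2,\quad |y^T|^2=s^2-|y^\perp|^2,\quad\langle e^T,y^T\rangle=-\langle e^\perp,y^\perp\rangle,\quad \operatorname{div}_My=1+|e^\perp|^2. \tag{2}$$

*Step 1: smooth averages.* Let $\Omega=\{\xi\in\mathbb R^2:\frac12<|\xi|<2\}$. Let $(u,v)$ be a smooth compactly supported vector field on $\Omega$, with $u$ even and $v$ odd in $s$. Write $u=\alpha(z,s^2)$ and $v=s\beta(z,s^2)$ with $\alpha,\beta$ smooth. Put $X=\alpha(z,|y|^2)e+\beta(z,|y|^2)y$. By (2),
$$\operatorname{div}_MX=(u_z+v_s)\circ\Pi+O(Q),\qquad\langle H,X\rangle=O(Q).$$
The first variation formula gives
$$\int_M(u_z+v_s)\circ\Pi=O(\mathcal E), \tag{3}$$
with a constant controlled by finitely many derivatives of $(u,v)$.

Since $\Omega$ is connected, every $f\in C_c^\infty(\Omega)$ with integral zero is the divergence of a compactly supported field. If $f$ is even in $s$, symmetrizing gives a field with the above parity.

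Let $U$ and $U'$ be the discs of radii $\frac14$ and $\frac18$ about $\xi_0=(0,1)$. Let $\psi$ be a smooth radial function of integral one, supported in $\{|\xi|<\frac1{16}\}$. Apply (3) to
$$f(\xi)=\psi(\xi-\xi_0)+\psi(\xi+\xi_0)-2\phi(|\xi|).$$
For $\zeta\in U'$, the function $\psi(\cdot-\zeta)-\psi(\cdot-\xi_0)$ is the divergence of
$$-(\zeta-\xi_0)\int_0^1\psi\big(\cdot-\xi_0-\tau(\zeta-\xi_0)\big)\,d\tau .$$
This field is supported in $U$, and its derivatives are bounded uniformly in $\zeta$. Extend it by reflection and apply (3) again. Together these give
$$\int_M\psi(\Pi-\zeta)=2m+O(\mathcal E)\qquad\text{uniformly for }\zeta\in U'. \tag{4}$$

*Step 2: the counting function.* On $M\cap\Pi^{-1}(U)$, (2) shows that the Gram matrix of $\nabla z,\nabla s$ is $I+O(Q)$. So the Jacobian of $\Pi|_M$ is $1+O(Q)$. Also
$$\Delta_Mz=\langle H,e^\perp\rangle=O(Q),\qquad s\,\Delta_Ms=\operatorname{div}_My-|\nabla s|^2+\langle H,y^\perp\rangle=O(Q).$$
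Let $n(\xi)=\#(M\cap\Pi^{-1}(\xi))$. By the area formula $n\in L^1(U)$, and (4) gives
$$n*\psi=2m+O(\mathcal E)\quad\text{on }U'. \tag{5}$$
For $f\in C_c^\infty(U)$, the identity $\int_M\Delta_M(f\circ\Pi)=0$ and the area formula give
$$\Big|\int_U n\,\Delta f\Big|\le C\mathcal E\,\|D^2f\|_\infty .$$
By the Hahn–Banach and Riesz theorems, $\Delta n=\sum\partial_i\partial_jT_{ij}$ in $U$, where the $T_{ij}$ are measures on $U$ of total variation at most $C\mathcal E$. Extend them by zero.

*Step 3: a weak-type estimate.* This step is in the spirit of Allard's strong constancy lemma [Al]. Let a superscript $\tau$ denote mollification at a small scale $\tau$. With $\Phi$ the fundamental solution of $\Delta$ on $\mathbb R^2$, put
$$w^\tau=\sum\partial_i\partial_j\Phi*T^\tau_{ij}.$$
The Calderón–Zygmund theorem gives $|\{|w^\tau|>L\}|\le C\mathcal E/L$ for all $L>0$. Since $D^2(\Phi*\psi)$ is bounded, $|w^\tau*\psi|\le C\mathcal E$.

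The function $n^\tau-w^\tau$ is harmonic on the disc of radius $\frac14-\tau$ about $\xi_0$. By the mean value property,
$$n^\tau-n^\tau*\psi=w^\tau-w^\tau*\psi\quad\text{on }U'.$$
So, for a suitable $C$, we have $|n^\tau-n^\tau*\psi|\le C\mathcal E$ on at least half of $U'$. Letting $\tau\to0$, the same holds for $n$. Since $n$ is an integer almost everywhere, (5) proves the lemma. ∎

## 4. Proof of Theorem 5

Put $r_0=\delta/6$. For $q\in M\cap B_1$ define
$$D(q,r)=2-a(q,r)-3r,\qquad E(q,r)=D(q,r/2)-D(q,2r),$$
$$M(q,r)=M\cap\{r/2<|x-q|<2r\}.$$
By (1), for $s<r\le1$,
$$D(q,s)-D(q,r)\ge(r-s)+\frac1\pi\int_{M\cap B_r(q)\setminus B_s(q)}\frac{|(x-q)^\perp|^2}{|x-q|^4}. \tag{6}$$
Thus $D(q,\cdot)$ decreases from $D(q,0^+)=1$. By hypothesis, $D(q,r)\ge\delta/2$ for $r\le r_0$.

Let $2r\le r_0$, and apply Lemma 7 to $r^{-1}(M-q)$. In this case
$$m=-\int\pi\tau^2\phi'(\tau)\,a(q,r\tau)\,d\tau,\qquad -\int\pi\tau^2\phi'(\tau)\,d\tau=1.$$
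Since $r\le E(q,r)$, it follows that $|m-(2-D(q,r))|\le CE(q,r)$. By (6), the $x^\perp$ and $H$ terms of $\mathcal E$ are at most $CE(q,r)$. If $D(q,r)\le\frac14$, then $\operatorname{dist}(4-2D(q,r),\mathbb Z)=2D(q,r)$. So for every unit vector $e$,
$$D(q,r)\le\tfrac14\quad\Longrightarrow\quad D(q,r)\le CE(q,r)+Cr^{-2}\int_{M(q,r)}|e^\perp|^2. \tag{7}$$

### 4.1 Two points

In the next two lemmas, $p,q\in M\cap B_1$, $0<d=|p-q|\le r_0/16$, $0<\sigma\le1$, and
$$G=D(p,d/2)-D(p,8d).$$

**Lemma 8.** There are $b>0$ and $C_1\ge1$, depending only on $N$, such that if $D(p,d)\le\frac14$ and $D(q,\sigma d)\le\frac14$, then
$$D(p,8d)\le C_1\sigma^{b}D(q,\sigma d)+C_1\sigma^{-2}G .$$

*Proof.* Take $e=(q-p)/d$. Then
$$|e^\perp|^2\le2d^{-2}\big(|(x-p)^\perp|^2+|(x-q)^\perp|^2\big). \tag{8}$$
On $M(p,4d)$ we have $d<|x-q|<9d$. So (7) at $(p,4d)$, together with (6), (8) and $D(q,9d)\ge0$, gives
$$D(p,8d)\le D(p,4d)\le CG+CD(q,d). \tag{9}$$

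Now let $\sigma d\le r\le d/4$. Then $M(q,r)\subset M(p,d)$, so (6) and (8) give
$$r^{-2}\int_{M(q,r)}|e^\perp|^2\le C\sigma^{-2}G+CE(q,r).$$
By (7) at $(q,r)$,
$$D(q,2r)\le C\big(D(q,r/2)-D(q,2r)\big)+C\sigma^{-2}G.$$
Define $b>0$ by $4^{-b}=C/(1+C)$. Then
$$D(q,2r)\le4^{-b}D(q,r/2)+\sigma^{-2}G.$$
Iterate this with $r=2\cdot4^k\sigma d$, $k=0,1,\dots$, as long as $r\le d/4$. We obtain
$$D(q,d)\le(8\sigma)^bD(q,\sigma d)+C\sigma^{-2}G.$$
If no step is possible, then $8\sigma>1$ and this inequality is trivial. Inserting it in (9) finishes the proof. ∎

**Lemma 9.** If $D(q,\sigma d)\ge\frac14$, then $\int_{M\cap B_{c_0\sigma d/2}(q)}|A|^2\le C\sigma^{-2}G$.

*Proof.* Dilate so that $d=1$. Put $M'=M\cap B_{c_0\sigma}(q)$, $V=(x-p)^\perp$ and $W=(x-p)^T$. By (6),
$$\int_{M'}(|V|^2+|H|^2)\le CG.$$
By Lemma 6, $\int_{M'}|A|^2\le C$, and $V$ oscillates by at most $\frac1{20}$ on $M'$. By monotonicity, $|M'|\ge c\sigma^2$. If $|V|\ge\frac1{10}$ somewhere on $M'$, then $G\ge c\sigma^2$ and we are done.

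Otherwise $|V|\le\frac1{10}$ and $|W|^2\ge\frac9{10}$ on $M'$. Write $A^V=\langle A,V\rangle$, and define the tangent field
$$Y=A^VW-\langle H,V\rangle W.$$
We have $\nabla^\perp_iV=-A(e_i,W)$ and $\nabla_iW=e_i+A^Ve_i$. By the Codazzi equation, the terms containing $\nabla H$ cancel in $\operatorname{div}Y$, leaving
$$\operatorname{div}Y=\langle H,A(W,W)\rangle-|A(\cdot,W)|^2+|A^V|^2-\langle H,V\rangle^2-\langle H,V\rangle .$$
By the Gauss equation, the first two terms add up to $\frac12(|H|^2-|A|^2)|W|^2$. Hence
$$\tfrac25|A|^2\le-\operatorname{div}Y+C(|H|^2+|V|^2),\qquad|Y|\le C|A||V|.$$
Take a cutoff $\zeta$ supported in $B_{c_0\sigma}(q)$, equal to $1$ on the concentric ball of half the radius, with $|\nabla\zeta|\le C/\sigma$. Multiplying by $\zeta^2$, integrating by parts and absorbing gives
$$\int\zeta^2|A|^2\le C\sigma^{-2}\int_{M'}(|V|^2+|H|^2)\le C\sigma^{-2}G. \qquad ∎$$

### 4.2 Proof of (i)

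For $t>0$, call a Borel set $S\subset M\cap B_1$ *$t$-admissible* if there is $r\in(0,r_0]$ with
$$\operatorname{diam}S\le r/32\qquad\text{and}\qquad D(q,r)\ge t\ \text{ for all }q\in S.$$
We shall find $K,P$, depending only on $N$, such that
$$\int_S|A|^2\le Kt^{-P}\quad\text{for every $t$-admissible }S. \tag{10}$$
This proves (i), with exponent $P+N$, because $M\cap B_1$ is a union of at most $C\delta^{-N}$ sets that are $\delta/2$-admissible.

We may assume that $S$ is nonempty, so $t\le1$. If $t\ge\frac18$, cover $S$ by at most $C$ balls of radius $c_0r$ centred in $S$. Lemma 6 then gives (10) with some $K=K(N)\ge1$ and any $P\ge0$.

A small $\kappa\in(0,1)$ and then a large $P$ will be chosen below. The constants $C$ do not depend on them. We induct on the least $k\ge0$ with $(1+\kappa)^kt\ge\frac18$. So let $t<\frac18$, and assume (10) for all parameters at least $(1+\kappa)t$.

*Choice of centre.* For $q\in S$ set
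$$\rho(q)=\sup\{s\le r:D(q,s)\ge(1+\kappa)t\},\qquad\rho_*=\inf_S\rho .$$
Since $M$ is smooth and properly embedded, $D(q,s)\to1$ uniformly on $M\cap B_1$ as $s\to0$. So $\rho_*>0$. Choose $p\in S$ with $\rho(p)<2\rho_*$.

Every $q\in S$ has $D(q,\rho_*/2)\ge(1+\kappa)t$. Hence $S\cap\overline B_{8\rho_*}(p)$ is a union of at most $C$ sets that are $(1+\kappa)t$-admissible, and
$$\int_{S\cap\overline B_{8\rho_*}(p)}|A|^2\le CK(1+\kappa)^{-P}t^{-P}. \tag{11}$$

*The shells.* For $j\ge0$ put $d_j=2^{j+3}\rho_*$ and
$$S_j=\{q\in S:d_j<|q-p|\le2d_j\}.$$
We consider only those $j$ with $S_j\ne\emptyset$, so $16d_j\le r$. Put
$$g_j=t^{-1}\big(D(p,d_j/2)-D(p,16d_j)\big).$$
On $[4\rho_*,r]$ we have $t\le D(p,\cdot)<(1+\kappa)t<\frac14$. Therefore
$$0<g_j\le\kappa,\qquad\sum_jg_j\le5\kappa. \tag{12}$$
Define
$$\sigma_*=(2t/C_1)^{1/b},\qquad\sigma_j=\max\{g_j^{1/4},\sigma_*\},\qquad t_j=\frac{t\,\sigma_j^{-b}}{2C_1}.$$
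Then $\sigma_j\le1$ and $t_j\le\frac14$, with $t_j=\frac14$ when $\sigma_j=\sigma_*$. We require
$$C_1\kappa^{1/2}\le\tfrac12,\qquad2C_1\kappa^{b/8}\le1. \tag{13}$$

Let $q\in S_j$ and $d=|q-p|$. The quantity $G$ of §4.1 is at most $tg_j$. So
$$C_1\sigma_j^{-2}G\le C_1g_j^{1/2}t\le t/2,\qquad\text{while}\qquad D(p,8d)\ge t.$$
By Lemma 8, either $D(q,\sigma_jd)>\frac14$ or $t/2\le C_1\sigma_j^bD(q,\sigma_jd)$. In both cases
$$D(q,\sigma_jd_j)\ge D(q,\sigma_jd)\ge t_j. \tag{14}$$
From now on assume $bP/2\ge N+4$.

*Case 1: $\sigma_j=g_j^{1/4}$.* By (13), $t_j\ge t\sigma_j^{-b/2}\ge2t$, so the induction hypothesis applies to $t_j$. By (14), $S_j$ is a union of at most $C\sigma_j^{-N}$ sets that are $t_j$-admissible. Thus
$$\int_{S_j}|A|^2\le CK\sigma_j^{bP/2-N}t^{-P}\le CKg_jt^{-P}.$$

*Case 2: $\sigma_j=\sigma_*$.* By (14), Lemma 9 applies at every $q\in S_j$. Cover $S_j$ by at most $C\sigma_*^{-N}$ balls of radius $c_0\sigma_*d_j/2$ centred in $S_j$. Then
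$$\int_{S_j}|A|^2\le C\sigma_*^{-N-2}\,tg_j\le Cg_jt^{-(N+2)/b}\le CKg_jt^{-P}.$$

Adding these bounds and using (11) and (12), we find
$$\int_S|A|^2\le C_2\big((1+\kappa)^{-P}+\kappa\big)Kt^{-P},\qquad C_2=C_2(N).$$
Choose $\kappa$ satisfying (13) and $C_2\kappa\le\frac12$. Then choose $P\ge2(N+4)/b$ with $C_2(1+\kappa)^{-P}\le\frac12$. This closes the induction and proves (i). ∎

### 4.3 Proof of (ii)

Let $P$ be the exponent in (i), and let $\eta=c\delta$ with $c$ small. Put $r_k=4^{-k}r_0$ for $k\ge1$. The sets $M(0,r_k)$ are disjoint, and $\sum_kE(0,r_k)\le1$. By (i), some $k\le C\delta^{-P}\eta^{-2}$ satisfies
$$\int_{M(0,r_k)}|A|^2+E(0,r_k)\le\eta^2.$$
By (6), Cauchy–Schwarz, the coarea formula and Sard's theorem, there is $r\in(r_k,2r_k)$ such that $r^{-1}M$ meets the unit sphere transversally in a union $\Gamma$ of closed curves with
$$\int_\Gamma(|A|+|x^\perp|)\le C\eta .$$
We work on $r^{-1}M$, where $|H|\le r\le C\eta^2$.

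Let $\gamma$ be a component of $\Gamma$, of length $\ell$, parametrized by arclength. Along $\gamma$, the derivative of $|x^\perp|$ is at most $|A|$ in absolute value. So if $|x^\perp|\ge\frac12$ somewhere on $\gamma$, then $|x^\perp|\ge\frac14$ on all of $\gamma$, and $\ell\le4\int_\gamma|x^\perp|$.

Otherwise $|x^T|^2\ge\frac34$ on $\gamma$. The component of $\gamma''$ tangent to the surface is parallel to $x^T$, and $\langle\gamma'',\gamma\rangle=-1$. Hence
$$\gamma''=A(\gamma',\gamma')-\frac{1+\langle A(\gamma',\gamma'),x^\perp\rangle}{|x^T|^2}\,x^T,\qquad\text{so}\qquad|\gamma''+\gamma|\le C(|A|+|x^\perp|).$$
Integrating the identity $\frac d{ds}\big[e^{is}(\gamma+i\gamma')\big]=ie^{is}(\gamma''+\gamma)$ gives $|e^{i\ell}-1|\le\int_\gamma|\gamma''+\gamma|$.

In both cases $\operatorname{dist}(\ell,2\pi\mathbb Z)\le C\int_\gamma(|A|+|x^\perp|)$. Summing over the components gives $\operatorname{dist}(|\Gamma|,2\pi\mathbb Z)\le C\eta$. By the divergence theorem,
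$$2\pi a(0,r)=\int_\Gamma|x^T|-\int_{r^{-1}M\cap B_1}\langle H,x\rangle=|\Gamma|+O(\eta).$$
For $c$ small, $a(0,r)$ is therefore within $\delta/2$ of an integer. Since $a(0,r)\le2-\delta$, we get $a(0,r)\le\frac54$, and so $D(0,r)\ge\frac12$.

Thus $a(0,s)\le\frac32$ for all $s\le r$. Since $r\ge\exp(-C\delta^{-P-2})$, this proves (ii) after enlarging $P$. ∎

## 5. The estimates of Theorem 2

Let $\Sigma\in\mathcal S(N,\varepsilon)$. Using $F_{y,s^2/4}\le2$, we get $a(y,s)\le2e<6$ for all $y$ and all $s\le\varepsilon$. Covering $\mathbb R^N$ by balls of radius $\varepsilon$ shows that $\Sigma$ has polynomial area growth and that $\lambda(\Sigma)=F_{0,1}(\Sigma)\le C\varepsilon^{2-N}$. Hence
$$|\Sigma\cap B_R|\le C\varepsilon^{2-N}R^2\qquad\text{for all }R>0. \tag{15}$$

Let $R\ge1$, $q\in\Sigma\cap B_{2R}$ and $r\le\varepsilon$. On $B_\varepsilon(q)$ we have $|H|\le2R$. So (1) gives
$$a(q,s)\ge a(q,r)-12Rs/\varepsilon\qquad\text{for }r\le s\le\varepsilon.$$
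This also holds for $s>\varepsilon$, where the right side is negative. Now
$$F_{q,t}(\Sigma)=\int_0^\infty a(q,s)\,d\mu_t(s),\qquad d\mu_t=\frac{s^3}{8t^2}e^{-s^2/4t}\,ds. \tag{16}$$
Here $\mu_t$ is a probability measure with $\mu_t([0,r])\le r^4/32t^2$ and $\int s\,d\mu_t\le3\sqrt t$. Therefore, for $t\le\varepsilon^2$,
$$a(q,r)\le2-\varepsilon+r^4/t^2+36R\sqrt t/\varepsilon .$$
Taking $\sqrt t=\varepsilon^2/(144R)$, we obtain
$$a(q,r)\le2-\varepsilon/2\qquad\text{for }r\le\rho:=\frac{\varepsilon^3}{288R}.$$
So for every $q_0\in\Sigma\cap B_R$, Theorem 5 applies to $\rho^{-1}(\Sigma-q_0)$ with $\delta=\varepsilon/2$.

By monotonicity, $|\Sigma\cap B_{\rho/2}(q_0)|\ge c\rho^2$. With (15), this shows that $\Sigma\cap B_R$ is covered by at most $C\varepsilon^{-N-4}R^4$ balls $B_\rho(q_0)$. Summing Theorem 5(i) over them gives the integral estimate.

For the pointwise estimate take $R=1+|q_0|$. By Theorem 5(ii) and Lemma 6, $\Sigma$ is a single graph, with uniform scale-invariant $C^{1,1/2}$ bounds, in a ball about $q_0$ of radius
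$$\frac{\exp(-C\varepsilon^{-P})}{1+|q_0|}. \tag{17}$$
After this ball is rescaled to unit size, the equation becomes $H=-(v+\mu x)^\perp$, with constants $v,\mu$ satisfying $|v|,|\mu|\le1$. Schauder estimates bound all derivatives of the rescaled graph in the interior. This gives the pointwise estimate. ∎

The necessity of $P\ge1$ is proved in Section 7.

## 6. Proof of Theorem 1

**(a)** We rescale far from the origin to obtain a translator. This relation between shrinkers and translators was used in $\mathbb R^3$ by Song [So].

Suppose that (a) fails. Then there are $\Sigma_i\in\mathcal S(N,\varepsilon)$ and critical points $x_i\in\Sigma_i$ of $|x|^2$, none of them a nondegenerate local maximum, with $R_i=|x_i|\to\infty$. We may assume $e_i=x_i/R_i\to e$. The surfaces $T_i=R_i(\Sigma_i-x_i)$ satisfy
$$H=-\tfrac12\big(e_i+R_i^{-2}x\big)^\perp .$$
By the graph estimates at the scale (17), a subsequence converges smoothly, with multiplicity one, to a properly embedded surface $T$ of bounded curvature. The limit satisfies
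$$H=-\tfrac12e^\perp,\qquad0\in T,\qquad e\text{ is normal to }T\text{ at }0.$$
Moreover $\lambda(T)\le2-\varepsilon$, because $F_{y,t}(T_i)\le2-\varepsilon$ for $t\le\varepsilon^2R_i^2$.

The surfaces $T(t)=T-te/2$ form a mean curvature flow. By Huisken's formula, each component contributes at least $1$ to the Gaussian density at $-\infty$. So $T$ is connected.

Let $\sqrt{-t}\,V$ be a tangent flow at $-\infty$, obtained as a limit of the flows $k^{-1}T(k^2t)$ along a sequence $k\to\infty$. Then $V$ is an integral varifold with $H=-x^\perp/2$ and
$$1\le F_{0,1}(V)\le\lambda(V)\le2-\varepsilon.$$
If $F_{0,1}(V)=1$, Huisken's formula forces $H=x^\perp/2t$ on $T(t)$ for $t<0$. At the point $-te/2$ this reads $-e/2=-e/4$, which is false. So $F_{0,1}(V)>1$.

For almost every $t<0$, a subsequence of $k^{-1}T(k^2t)$ converges as varifolds with locally bounded $\int|H|^2$ [I]. Hence $V$ is cyclic. On these surfaces $|e^\perp|=2|H|/k$, so $e^\perp=0$ on $V$. All densities of $V$ are at most $2-\varepsilon$. By Lemma 6, $V$ is a smooth embedded shrinker of multiplicity one.

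Thus $V=\gamma\times\mathbb Re$, where $\gamma$ is a union of properly embedded shrinking curves. Shrinking curves are planar, by uniqueness for ODEs. So each component is a line through $0$ or a round circle [AL]. Since $1<F_{0,1}(V)<2$, $V$ is a single round cylinder.

By [CM3] and [H], $T$ is a bowl soliton in a 3-plane, with axis parallel to $e$. The vector $e$ is normal to the bowl only at its tip, which is umbilic. So $\langle A_T,e\rangle=-\frac14I$ at $0$. In orthonormal frames,
$$R_i^{-2}\operatorname{Hess}_{\Sigma_i}\big(\tfrac12|x|^2\big)(x_i)=R_i^{-2}I+\langle A_{T_i}(0),e_i\rangle\longrightarrow-\tfrac14I .$$
So $x_i$ is a nondegenerate local maximum for large $i$. This contradiction proves the existence of $R_0$.

Now let $\Sigma\in\mathcal S(N,\varepsilon)$, and let $R>R_0$ be a regular value of the proper function $|x|$ on $\Sigma$. By Morse theory, as $r$ increases from $R$, the surface $\Sigma\cap\overline B_r$ changes only by capping boundary circles with discs. Consequently:

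$(*)$ *$\Sigma$ is obtained from the compact surface $\Sigma\cap\overline B_R$ by attaching to each boundary circle either a disc or $S^1\times[0,\infty)$.*

In particular $\Sigma$ has finite topology, and $\widehat\Sigma$ is obtained from $\Sigma\cap\overline B_R$ by capping all its boundary circles.

**(b)** Every shrinker meets $\overline B_2$, as one sees by evaluating $\Delta|x|^2=4-|x^\perp|^2$ at a minimum of $|x|$. The graph estimates at the scale (17) therefore give a subsequence converging smoothly, with multiplicity one, to a shrinker $\Sigma$. By (15), each $F_{y,t}$ passes to the limit. So $\Sigma\in\mathcal S(N,\varepsilon)$, and
$$\lambda(\Sigma_i)=F_{0,1}(\Sigma_i)\to F_{0,1}(\Sigma)=\lambda(\Sigma).$$

Choose a regular value $R>R_0$ of $|x|$ on $\Sigma$. For large $i$ it is also a regular value on $\Sigma_i$, and $\Sigma_i\cap\overline B_R$ is diffeomorphic to $\Sigma\cap\overline B_R$. By $(*)$, $\widehat\Sigma_i$ is diffeomorphic to $\widehat\Sigma$.

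If $\Sigma$ is a plane, then $\lambda(\Sigma_i)\to1$. White's local regularity theorem [W1], applied to the ancient flow $\sqrt{-t}\,\Sigma_i$, then shows that $\Sigma_i$ is a plane for large $i$.

**(c)** Along a subsequence as in (b), $(*)$ leaves only finitely many possibilities for the diffeomorphism type of $\Sigma_i$. So $\mathcal S(N,\varepsilon)$ contains no infinite sequence of pairwise non-diffeomorphic surfaces. ∎

## 7. The corollaries and sharpness

*Proof of Corollary 3.* By [CM3], every shrinker with $\lambda<2$ lies, after a rotation, in $\mathbb R^{N_0}$ for an absolute constant $N_0$.

Part (a) follows from Theorem 1(c). Its failure at $\delta=2$ follows from Ketover's examples. Part (b) follows from Theorem 2 with $\varepsilon=(2-\lambda)/2$, by summing over annuli.

For (c), Ketover's examples give $\Lambda_g<2$. So a minimizing sequence may be taken in a single class $\mathcal S(N_0,\varepsilon)$. By Theorem 1(b), a subsequential limit is orientable, has genus $g$, and has entropy $\Lambda_g$. By (a), for each $\delta<2$ we have $\Lambda_g>\delta$ once $g$ is large. ∎

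*Proof of Corollary 4.* Write $|M|=4\pi(2-\delta)$. By [LY], $M$ is embedded and connected, and $0<\delta\le1$. The surface $2M$ is a shrinker of entropy $|M|/(\pi e)<3$. By [CM3], we may assume that it lies in $\mathbb R^N$ with $N$ absolute. We claim that
$$2M\in\mathcal S(N,c\delta). \tag{18}$$

For a unit vector $p$ put $u=\langle p,x\rangle$. On $M$ we have $\Delta u=-2u$ and $|\nabla u|^2\le1-u^2$. For $0<h<1$, consider the Lipschitz field $\nabla u/\max\{1-u,h\}$. Its divergence is at most $1$ where $1-u>h$, and at most $-2(1-h)/h$ almost everywhere else. Integrating, with $h=r^2/2$, gives
$$|M\cap B_r(p)|\le\frac{r^2}{4-r^2}\,|M|\qquad(r\le1).$$

If $r\le\frac12$ and $B_r(y)$ meets the unit sphere, the intersection lies in the ball of radius $r/\sqrt{1-r}$ about $y/|y|$. Hence
$$a(y,r)\le(2-\delta)(1+Cr)$$
for all $y$ and $r\le\frac12$. For $r\ge\frac12$ this inequality is trivial. By (16), $F_{y,t}(2M)\le2-\delta+C\sqrt t$, which proves (18).

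Gauss–Bonnet and Theorem 2 now give
$$-4\pi\chi(M)\le\int_{2M}|A|^2\le C\delta^{-P}. \qquad ∎$$

*Necessity of $P\ge1$ in Theorem 2.* By [HHT], the genus $g$ Lawson surface $\xi_{1,g}\subset S^3$ has area
$$8\pi-\frac{4\pi\log2}{g}+O(g^{-2}).$$
By (18), $2\xi_{1,g}\in\mathcal S(4,c/g)$ for large $g$. On the other hand, $\int|A|^2\ge8\pi(g-1)$. So the integral estimate fails for every $P<1$, already in $\mathbb R^4$. The entropies of these examples tend to $8/e>2$. ∎

## References

[AL] U. Abresch, J. Langer, *The normalized curve shortening flow and homothetic solutions*, J. Differential Geom. 23 (1986).

[Al] W. Allard, *An integrality theorem and a regularity theorem for surfaces whose first variation with respect to a parametric elliptic integrand is controlled*, Proc. Sympos. Pure Math. 44 (1986).

[AA] W. Allard, F. Almgren, *The structure of stationary one dimensional varifolds with positive density*, Invent. Math. 34 (1976).

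[BW] J. Bernstein, L. Wang, *A topological property of asymptotically conical self-shrinkers of small entropy*, Duke Math. J. 166 (2017).

[Bi] Y. Bi, *Minimal surfaces with density two at infinity*, arXiv:2611.08212.

[CN] J. Cheeger, A. Naber, *Quantitative stratification and the regularity of harmonic maps and minimal currents*, Comm. Pure Appl. Math. 66 (2013).

[CZ] X. Cheng, D. Zhou, *Volume estimate about shrinkers*, Proc. Amer. Math. Soc. 141 (2013).

[CM1] T. Colding, W. Minicozzi, *Generic mean curvature flow I: generic singularities*, Ann. of Math. 175 (2012).

[CM2] T. Colding, W. Minicozzi, *Smooth compactness of self-shrinkers*, Comment. Math. Helv. 87 (2012).

[CM3] T. Colding, W. Minicozzi, *Complexity of parabolic systems*, Publ. Math. IHÉS 132 (2020).

[HHT] L. Heller, S. Heller, M. Traizet, *Area estimates for high genus Lawson surfaces via DPW*, J. Differential Geom. 124 (2023).

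[H] O. Hershkovits, *Translators asymptotic to cylinders*, J. Reine Angew. Math. 766 (2020).

[I] T. Ilmanen, *Elliptic regularization and partial regularity for motion by mean curvature*, Mem. Amer. Math. Soc. 108 (1994).

[K] D. Ketover, *Self-shrinkers whose asymptotic cones fatten*, arXiv:2407.01240.

[KLS] E. Kuwert, Y. Li, R. Schätzle, *The large genus limit of the infimum of the Willmore energy*, Amer. J. Math. 132 (2010).

[L] T.-K. Lee, *Compactness and rigidity of self-shrinking surfaces*, Asian J. Math. (2023), arXiv:2108.03919.

[LY] P. Li, S.-T. Yau, *A new conformal invariant and its applications to the Willmore conjecture and the first eigenvalue of compact surfaces*, Invent. Math. 69 (1982).

[Si] L. Simon, *Lectures on Geometric Measure Theory*, Australian National University, 1983.

[So] A. Song, *A maximum principle for self-shrinkers and some consequences*, arXiv:1412.4755.

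[SW] A. Sun, Z. Wang, *Compactness of self-shrinkers in $\mathbb R^3$ with fixed genus*, Adv. Math. 367 (2020).

[Wa] S. Wang, *Entropy rigidity for self-shrinking two-spheres in arbitrary codimension*, arXiv:2612.04083.

[W1] B. White, *A local regularity theorem for mean curvature flow*, Ann. of Math. 161 (2005).

[W2] B. White, *Currents and flat chains associated to varifolds, with an application to mean curvature flow*, Duke Math. J. 148 (2009).
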